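\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\w}{\mathbf w}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rk}{\mathsf{rk}}

\title{Almost linear flip-nets in graphs and relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{flip-net} for a weighted graph is a list of small parameter sets such that every set of light vertices with an $\eps$-fraction of the weight has $m$ elements far apart in a flip over one of them. Eleftheriadis characterised monadic stability by the existence of bounded flip-nets, and monadic dependence by the case $m=2$. In the stable case his list has length $(2m^k/\eps)^k$, where $k$ depends on the class and the radius.

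We reduce the exponent of $1/\eps$ to $1+o(1)$ in both characterisations, for every class and every radius. This is best possible: no single subpolynomial factor suffices even for all nowhere dense classes. The results hold for relational structures of arbitrary arity. As a consequence, $2$-flip-packability, flip-separability and flip-breakability each characterise monadic dependence in every finite relational signature, which was open beyond the binary case. We also answer Eleftheriadis's question on metric conversion: one flip approximates the flip-metric within a factor linear in the arity, and a linear factor is necessary. The main tool is a theorem that two disjoint sets, one of which realises few types over the other, are far apart in a flip over boundedly many parameters.
\end{abstract}

\section{Introduction}

A class of structures is \emph{monadically dependent} if no first-order formula encodes all graphs in coloured members of the class, and \emph{monadically stable} if none encodes all finite linear orders \cite{BS}. For hereditary graph classes, monadic dependence is now known to be the limit of tractable first-order model checking, under the usual complexity assumption \cite{break,merge,mc}. The combinatorial theory of both notions is built on \emph{flips}, which complement the adjacency between two sets of vertices. Monadic stability is characterised by the Flipper game \cite{flipper}, and monadic dependence by flip-breakability \cite{break} and flip-separability \cite{sep}.

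Eleftheriadis \cite{pack} described both notions through one object. Given a weighted graph, an \emph{$(r,\eps,\delta,m)$-flip-net of order $(k,t)$} is a list of at most $t$ sets of at most $k$ vertices with the following property. Whenever a set $X$ has at least an $\eps$-fraction of the weight, and each of its vertices has less than a $\delta$-fraction, some flip defined over a listed set puts $m$ elements of $X$ at pairwise distance greater than $r$. His main theorem says that a class is monadically stable exactly when such nets exist with $k$ depending only on $r$, and with $t$ and $\delta$ independent of the graph and the weights. Fixing $m=2$ characterises the monadically dependent graph classes instead.

\subparagraph*{Our contribution.}
Since $k$ is fixed by the radius, the price of a small $\eps$ is the length $t$ of the list. For stable graph classes, \cite[Section~6]{pack} gives $t\le(2m^k/\eps)^k$, where $k$ bounds the length of a Flipper game: a factor of $1/\eps$ is lost in every round. For dependent classes no explicit bound is given. We show that essentially one factor of $1/\eps$ is enough. Below, $\C$ is any class of finite structures in a finite relational signature, for instance any class of graphs.

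\begin{theorem}\label{thm:stable}
A class $\C$ is monadically stable if and only if for every $r$ there is $k$ such that for every $\gamma>0$ there is $C$ with the following property. For all $\eps\in(0,1]$ and $m\ge1$, every weighting of every member of $\C$ has an $(r,\eps,\eps/m^k,m)$-flip-net of order
\[ \big(k,\ C\,(m^k/\eps)^{1+\gamma}\big). \]
\end{theorem}

\begin{theorem}\label{thm:dependent}
A class $\C$ is monadically dependent if and only if for every $r$ there is $k$ such that for every $\gamma>0$ there is $C$ with the following property. For all $\eps\in(0,1]$, every weighting of every member of $\C$ has an $(r,\eps,\eps,2)$-flip-net of order
\[ \big(k,\ C\,(1/\eps)^{1+\gamma}\big). \]
\end{theorem}

In both statements $k$ is independent of $\gamma$. Theorem~\ref{thm:dependent} also raises the threshold $\delta=\eps^2/2$ of \cite{pack} to $\delta=\eps$. No larger value is possible, since a single element cannot be split. The next result shows that the subpolynomial overhead in $1/\eps$ is needed, and so is the dependence of the exponent of $m$ on the radius.

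\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Let $g$ be a positive non-decreasing function with $g(x)=x^{o(1)}$. There is a nowhere dense graph class such that for every $k$ there are arbitrarily small $\eps$ for which, whatever $\delta>0$ is, some weighted member has no $(6,\eps,\delta,2)$-flip-net of order $(k,g(1/\eps)/\eps)$.
\item For all $h,k\ge1$, and whatever $\delta>0$ is, $(2h+2,\frac12,\delta,m)$-flip-nets of order $(k,t)$ for weighted trees require $t=\Omega_{h,k}(m^h)$.
\end{enumerate}
\end{theorem}

The closest quantitative result that we know for dependent classes is the Damping Theorem of Dreier, M\"ahlmann, Pilipczuk and Toru\'nczyk \cite{merge}. For a set $A$ in an $n$-vertex graph, it gives a flip over at most $|A|/2$ parameters whose balls meet $n^{o(1)}$ neighbourhood classes over $A$. A flip-net needs bounds independent of $n$, and constantly many parameters per flip. On the other hand, the Damping Theorem and the graph results of \cite{pack} are algorithmic. Our constants come from compactness, and we make no algorithmic claim.

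\subparagraph*{Relational structures.}
Przybyszewski and Toru\'nczyk \cite{fork} defined flips in higher arity and used them to characterise monadic stability, and the qualitative form of Theorem~\ref{thm:stable} is extended to their setting in \cite[Appendix~C]{pack}. For monadic dependence, the relational forms of the flip characterisations are left open in both \cite{pack} and \cite{merge}. We prove them.

\begin{theorem}\label{thm:equiv}
For a class of finite structures in a finite relational signature, monadic dependence, $2$-flip-packability, flip-separability and flip-breakability are equivalent.
\end{theorem}

One obstacle identified in \cite[Appendix~C]{pack} is \emph{metric conversion}. The flip-metric $\dist_S$ is the maximum of the distances in all flips over $S$. For graphs, a single flip over a bounded larger set approximates it within a factor of $6$ \cite{sep}. Eleftheriadis asks whether some absolute constant works for all signatures. There is no such constant, but one that depends on the arity exists and is all that is needed.

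\begin{theorem}\label{thm:conversion}
Let $\sigma$ be a finite relational signature of arity at most $\alpha$, where $\alpha\ge2$. For every $k$ there is $k'$ such that for every $\sigma$-structure $M$ and $S\subseteq M$ with $|S|\le k$, there are $T\supseteq S$ with $|T|\le k'$ and a $T$-flip $N$ of $M$ with
\[ \dist_S\le3(\alpha-1)\cdot\dist_N. \]
For every $\alpha\ge3$ there is such a signature for which no factor smaller than $\alpha-1$ works.
\end{theorem}

\subparagraph*{Where the proofs come from.}
Consider a weighted linear order. Choose a sample $A$ of about $1/\eps$ points meeting every heavy interval. The other points fall into gaps. The flip that cuts a gap off at its two ends uses two parameters, and it confines the balls around points of the gap to a set that misses $A$. These balls are therefore light.

In general, the gaps are replaced by the classes of elements with a given first-order type over $A$. We prove that there are $|A|^{1+o(1)}$ classes, and that each can be moved far from all of $A$ by a flip over boundedly many parameters (Theorem~\ref{thm:separation}). The count extends the neighbourhood complexity bound of \cite{nc} to formulas with tuples of parameters. The separation uses the description of monadic dependence by indiscernible sequences, due to Braunfeld and Laskowski \cite{BL}. For Theorem~\ref{thm:stable} we keep the descent along the Flipper game from \cite{pack}, and replace its packing step by a sparse cover of the sample.

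\subparagraph*{Organisation.}
Section~\ref{sec:prelims} contains the definitions and the imported results. Section~\ref{sec:conversion} proves Theorem~\ref{thm:conversion}, and Section~\ref{sec:separation} proves the separation theorem. The nets are constructed in Section~\ref{sec:nets}. Section~\ref{sec:equiv} proves Theorem~\ref{thm:equiv} and completes the proof of Theorem~\ref{thm:dependent}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelims}

Fix a finite relational signature $\sigma$ and a bound $\alpha\ge2$ on its arities. Structures are non-empty and, except in Fact~\ref{fact:BL}, finite. We use the same letter for a structure and its domain. The \emph{Gaifman graph} of $N$ joins two elements if they occur in a common tuple of a relation. The distance $\dist_N$ and the balls $B^r_N(v)$ refer to this graph. The distance between two sets or tuples is the least distance between their elements, and the \emph{diameter} of a set or tuple is the greatest distance between two of its elements. We write $\bar c_I$ for the subtuple of $\bar c$ on a set $I$ of positions.

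A \emph{weighting} is a function $\w:M\to\mathbb R_{\ge0}$, normalised to total weight $1$. A set or an element is \emph{$\eps$-heavy} if its weight is at least $\eps$, and \emph{$\eps$-light} otherwise. In proofs, \emph{bounded} means bounded in terms of the signature, the class and the numerical parameters at hand, independently of the structure.

\subparagraph*{Monadic stability and dependence.}
A class $\C$ is \emph{monadically dependent} if, for every formula $\varphi(\bar x,\bar y)$ over $\sigma$ and additional unary predicates, the set systems defined by $\varphi$ in unary expansions of members of $\C$ have bounded VC-dimension. It is \emph{monadically stable} if no such formula defines arbitrarily large half-graphs. It suffices to test formulas $\varphi(x,y)$ in two single variables \cite{BS}; see also \cite{fork}. Stability implies dependence. Both properties pass to the graphs defined on subsets of members of $\C$ by finitely many formulas with unary predicates and parameters.

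\subparagraph*{Flips.}
The \emph{atomic type} of a tuple over $S\subseteq M$ is the set of atomic formulas with parameters from $S$, including equalities, that it satisfies. The \emph{boundary} over $S$ of a tuple of length at least $2$ is the list of the atomic types over $S$ of its proper subtuples.

Following \cite{fork}, an \emph{$S$-flip} of $M$ is a structure $N$ with the same domain, in some finite relational signature, such that $M$ and $N$ define each other's relations by quantifier-free formulas with parameters from $S$. Atomic types over $S$ in $M$ and in $N$ then determine each other. Conversely, suppose that the relations of $N$ are quantifier-free definable in $M$ over $S$. As there are finitely many atomic types, $N$ is an $S$-flip as soon as, for tuples of length at most $\alpha$, the atomic type over $S$ in $N$ determines the atomic type in $M$. An $S$-flip is also a $T$-flip for every $T\supseteq S$.

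\begin{lemma}\label{lem:clique}
Let $N$ be an $S$-flip of $M$. If two tuples have the same boundary but different atomic types over $S$, then one of them has diameter at most $1$ in $N$.
\end{lemma}

\begin{proof}
Some atomic formula of $N$ over $S$ holds of exactly one of them. Since the boundaries agree, this formula mentions every variable, so the tuple satisfying it has diameter at most $1$.
\end{proof}

Call an $S$-flip \emph{normal} if its relations are the sets of realisations of the following atomic types over $S$ in $M$: all types of single elements, and some types of tuples that have length between $2$ and $\alpha$ and no entry in $S$. The next lemma is a version of the normal forms in \cite{fork} and \cite[Appendix~C]{pack}.

\begin{lemma}\label{lem:normal}
For every $S$-flip $N$ of $M$ there is a normal $S$-flip $N^\circ$ with $\dist_{N^\circ}\ge\dist_N$.
\end{lemma}

\begin{proof}
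Among the eligible types of tuples, keep those all of whose realisations have diameter at most $1$ in $N$. This gives the inequality. We show by induction on $\ell\le\alpha$ that two $\ell$-tuples with the same atomic type in $N^\circ$ have the same atomic type over $S$ in $M$. For $\ell=1$ this holds by definition. For $\ell\ge2$ their boundaries over $S$ agree by induction. If some entry lies in $S$, the boundary determines the type. Otherwise, if the two types were different, Lemma~\ref{lem:clique} would show that one of them was kept, and it would distinguish the tuples in $N^\circ$.
\end{proof}

In a normal $S$-flip, each element of $S$ is isolated and named by a unary relation. Hence the relations of $M$ are quantifier-free definable in it without parameters. The number of normal $S$-flips and the sizes of their signatures are bounded in terms of $|S|$.

The \emph{flip-metric} $\dist_S$ is the maximum of $\dist_N$ over all $S$-flips $N$, or equivalently over the normal ones. Its balls are denoted $B^r_S(v)$. It grows with $S$, and $B^r_S(s)=\{s\}$ for $s\in S$. For fixed $r$ and $|S|$, each of the relations $\dist_S\le r$ and $\dist_N\le r$, with $N$ normal, is defined in $M$ by one of boundedly many formulas with an enumeration of $S$ as parameters. On a monadically dependent class, the balls of these metrics therefore form set systems of bounded VC-dimension, even when $S$ varies. So do intersections of boundedly many such balls.

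For a graph $G$, the \emph{$S$-classes} are the classes of vertices with equal atomic type over $S$. A \emph{graph flip over $S$} complements the adjacency between some pairs of $S$-classes, possibly equal ones. With the classes added as unary relations, it is an $S$-flip. Conversely, let $N$ be an $S$-flip of $G$. By Lemma~\ref{lem:clique}, between any two classes either all edges or all non-edges of $G$ are Gaifman edges of $N$. So some graph flip over $S$ is a subgraph of the Gaifman graph of $N$. For graphs, the following definitions thus agree with those of \cite{pack,sep,break}.

\begin{definition}
A family $\Fcal$ of subsets of $M$ is an \emph{$(r,\eps,\delta,m)$-flip-net} for $\w$ if every $\eps$-heavy set of $\delta$-light elements contains $m$ elements at pairwise distance greater than $r$ in some $F$-flip with $F\in\Fcal$. It has \emph{order $(k,t)$} if it consists of at most $t$ sets of size at most $k$. A class $\C$ is:
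\begin{enumerate}
\item \emph{$2$-flip-packable} if for every $r$ there is $k$, and for every $\eps>0$ there are $\delta>0$ and $t$, such that every weighting of every $M\in\C$ has an $(r,\eps,\delta,2)$-flip-net of order $(k,t)$;
\item \emph{flip-separable} if for all $r$ and $\eps>0$ there is $k$ such that every weighted $M\in\C$ has a flip over at most $k$ parameters in which the $r$-ball around each $\eps$-light element is $\eps$-light;
\item \emph{flip-breakable} if for every $r$ there are $k$ and a function $f$ such that, for $M\in\C$, every $W\subseteq M$ with $|W|\ge f(m)$ has two subsets of size $m$ at distance greater than $r$ in some flip over at most $k$ parameters.
\end{enumerate}
\end{definition}

\subparagraph*{Imported results.}
The first fact states that monadically dependent theories have endless indiscernible triviality and are dp-minimal.

\begin{fact}[{\cite[Theorem~1.1 and corrigenda]{BL}}]\label{fact:BL}
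Let $\C$ be monadically dependent. The following hold in every model of the common theory of $\C$, for sequences of tuples indexed by $\mathbb Z$.
\begin{enumerate}
\item A sequence that is indiscernible over each entry of a non-empty tuple $\bar b$ is indiscernible over $\bar b$.
\item If two sequences are indiscernible over each other and $c$ is an element, then one of them is indiscernible over $c$.
\end{enumerate}
\end{fact}

The result is stated in \cite{BL} for complete monadically dependent theories, and every completion of the theory of $\C$ is one. Indeed, by the same theorem a failure would be witnessed by a formula $\varphi(\bar x,\bar y,z)$ coding the cells of an infinite grid by single elements. Its finite subgrids would occur in members of $\C$. With a unary predicate $P$, the formula $\exists z\,(P(z)\wedge\varphi)$ would then have unbounded VC-dimension.

\begin{fact}[$\eps$-nets \cite{HW}]\label{fact:net}
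For every weighted finite set system of VC-dimension at most $d$ and every $\eps\in(0,1]$, some set of size $\Ocal_d(\eps^{-1}\log(2/\eps))$ meets all $\eps$-heavy members.
\end{fact}

\begin{fact}[uniform definability of types \cite{CS,EK}]\label{fact:udtfs}
Let $\varphi(y,\bar x)$ have bounded VC-dimension on $\C$. There is a formula $\psi(\bar x,\bar z)$ such that for all $M\in\C$, $A\subseteq M$ with $|A|\ge2$, and $b\in M$, some tuple $\bar c$ from $A$ satisfies $\varphi(b,\bar a)\leftrightarrow\psi(\bar a,\bar c)$ for all tuples $\bar a$ from $A$.
\end{fact}

\begin{fact}[{\cite[Theorem~2]{nc}}]\label{fact:nc}
In a monadically dependent graph class, the number of distinct intersections of vertex neighbourhoods with a non-empty set $A$ is $\Ocal_\gamma(|A|^{1+\gamma})$ for every $\gamma>0$.
\end{fact}

\begin{fact}[{\cite[Theorem~14]{covers}}]\label{fact:cover}
Every $n$-vertex graph in a monadically stable class has a family of vertex sets, called clusters, with the following properties. Every closed neighbourhood is contained in a cluster. Any two vertices of a cluster are at distance at most $4$ in the graph. Every vertex lies in $\Ocal_\gamma(n^\gamma)$ clusters, for every $\gamma>0$.
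\end{fact}

Finally, put $\rk_r(U/S):=0$ if $U\subseteq S$, and otherwise
\[ \rk_r(U/S):=1+\min_{s\in M}\max_{u\in U}\rk_r\big(U\cap B^r_{S\cup\{s\}}(u)\,/\,S\cup\{s\}\big). \]

\begin{fact}[\cite{fork}]\label{fact:rank}
The following are equivalent.
\begin{enumerate}
\item $\C$ is monadically stable.
\item For every $r$, the rank $\rk_r(M/\emptyset)$ is bounded over $M\in\C$.
\item For every $r$ there is $k$ such that, for every $m$, every sufficiently large subset of a member of $\C$ has $m$ elements at pairwise distance greater than $r$ in a flip over at most $k$ parameters.
\end{enumerate}
\end{fact}

\section{Metric conversion}\label{sec:conversion}

We begin with a way of building flips that is used both here and in the next section. Suppose that some tuples of $M$, of lengths between $2$ and $\alpha$, are declared \emph{wide}. Say that $T$ \emph{resolves} $S$ if $S\subseteq T$ and any two wide tuples of equal length with the same boundary over $T$ have the same atomic type over $S$.

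\begin{lemma}\label{lem:peel}
Let $T_\alpha\subseteq\dots\subseteq T_1$, where $T_{\ell-1}$ resolves $T_\ell$ for $2\le\ell\le\alpha$. Then $M$ has a $T_1$-flip none of whose relations contains a wide tuple.
\end{lemma}

\begin{proof}
Give $N$ a unary relation for each atomic type of an element over $T_1$. For $2\le\ell\le\alpha$, partition $M^\ell$ into \emph{cells} according to the boundary over $T_{\ell-1}$ and the atomic type over $T_\ell$. Make every cell without a wide tuple a relation of $N$. All these relations are quantifier-free definable over $T_1$.

We show by induction on $\ell$ that two $\ell$-tuples with the same atomic type in $N$ have the same atomic type over $T_\ell$ in $M$. This is clear for $\ell=1$. For $\ell\ge2$, the tuples have the same boundary over $T_{\ell-1}$ by induction. Since $T_{\ell-1}$ resolves $T_\ell$, at most one cell with this boundary contains a wide tuple. If the two tuples lay in different cells, one of those cells would therefore be a relation of $N$ distinguishing them.
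\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conversion}]
Declare a tuple wide if its diameter in $\dist_S$ exceeds $3(\alpha-1)$. We show that every $S'\supseteq S$ is resolved by a set of size bounded in terms of $|S'|$. Starting from $T_\alpha:=S$, Lemma~\ref{lem:peel} then gives a flip whose Gaifman edges have length at most $3(\alpha-1)$ in $\dist_S$, as required.

A \emph{cut} of a tuple $\bar c$ consists of a normal $S$-flip $N$ and a partition of the positions into non-empty sets $I,J$ with $\dist_N(\bar c_I,\bar c_J)>3$. Every wide tuple has a cut. Indeed, in some normal $S$-flip its diameter exceeds $3(\alpha-1)$, and so the graph joining its entries at distance at most $3$ is disconnected.

\emph{Choosing the parameters.} Fix $(N,I,J)$ and an atomic type $p$ over $S'$. Call two realisations $\bar c,\bar e$ of $p$ with this cut \emph{compatible} if
\[ \dist_N(\bar c_I,\bar e_J)>1\qquad\text{and}\qquad\dist_N(\bar e_I,\bar c_J)>1. \]
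Each is compatible with itself. We claim that a sequence $\bar c^1,\bar c^2,\dots$ of pairwise incompatible realisations has bounded length. Colour each pair $i<j$ by positions $x,y$ on opposite sides of the cut with $\dist_N(c^i_x,c^j_y)\le1$. A monochromatic triangle $i<j<l$ would give the sequence
\[ c^j_x,\quad c^l_y,\quad c^i_x,\quad c^j_y \]
with consecutive distances at most $1$, contradicting $\dist_N(c^j_x,c^j_y)>3$. The claim follows from Ramsey's theorem.

For each of the boundedly many choices of $(N,I,J)$ and $p$, take a maximal family of pairwise incompatible realisations. Let $T$ consist of $S'$ and all their entries.

\emph{The set $T$ resolves $S'$.} Suppose that wide tuples $\bar c,\bar d$ have the same boundary over $T$, and that the atomic type $p$ of $\bar c$ over $S'$ is not that of $\bar d$. Let $N'$ be an $S$-flip in which $\bar d$ has diameter greater than $3$. It is also an $S'$-flip. Every realisation of $p$ has the same boundary over $S'$ as $\bar d$, so by Lemma~\ref{lem:clique} it has diameter at most $1$ in $N'$.

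Take a cut $(N,I,J)$ of $\bar c$. By maximality, some realisation $\bar e$ of $p$ with this cut and with entries in $T$ is compatible with $\bar c$. The tuples $(\bar c_I,\bar e_J)$ and $(\bar e_I,\bar c_J)$ also realise $p$. To see this, evaluate an atomic formula of $N$ over $S'$ on them and on $\bar c$. If it mentions both sides of the cut, it is false on all three. Otherwise it has the same value on all three, as $\bar c$ and $\bar e$ both realise $p$.

Since $\bar c$ and $\bar d$ have the same boundary over $T$, it follows that $(\bar d_I,\bar e_J)$ and $(\bar e_I,\bar d_J)$ realise $p$. These two tuples and $\bar e$ have diameter at most $1$ in $N'$. Hence $\bar d$ has diameter at most $3$ in $N'$, a contradiction.

\emph{The lower bound.} Let $\sigma$ have a binary symbol $E$ and an $\alpha$-ary symbol $R$, where $\alpha\ge3$. Given $k'$, let $M$ be a disjoint union of $2k'+2$ directed $E$-paths with $\alpha$ elements each. Let $R$ consist of half of these paths, each listed in order. Replacing $R$ by the other half is an $\emptyset$-flip, so the two ends of every path are at distance at least $\alpha-1$ in $\dist_\emptyset$.

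A set $T$ of size at most $k'$ misses a path in $R$ and a path outside $R$. These have the same boundary and different atomic types over $T$. By Lemma~\ref{lem:clique}, in every $T$-flip one of them has adjacent ends.
\end{proof}

\section{Separating sets with few types}\label{sec:separation}

Throughout this section $\C$ is monadically dependent, $M\in\C$, and $A,B\subseteq M$ are non-empty. For $q\ge1$, the \emph{$q$-type} of a tuple over $A$ is the set of formulas it satisfies that have quantifier rank at most $q$ and at most $q$ parameters, all from $A$. We count types in two ways.
\begin{itemize}
\item $\tau_q(B/A)$ is the number of $q$-types over $A$ of elements of $B$.
\item $\kappa_q(A,B)$ is the number of $q$-types over $A$ of tuples from $B$ of length at most $q$, or the same number with $A$ and $B$ exchanged, whichever is larger.
\end{itemize}
Both are non-decreasing in $q$. Our aim is the following.

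\begin{theorem}[separation]\label{thm:separation}
For every $r$ there are $q$ and a function $f$ such that, if $A$ and $B$ are disjoint and $\tau_q(B/A)\le s$, then $\dist_N(A,B)>r$ in some flip $N$ of $M$ over at most $f(s)$ parameters.
\end{theorem}

We first arrange $M$ in levels leading from $A$ to $B$, with few types across each level. We then turn the levels into a flip.

\subparagraph*{From types to levels.}
A sequence $(\bar a_i)_{-p\le i\le p}$ of tuples of equal length is \emph{$p$-indiscernible over $D$} if any two increasing subsequences of equal length have the same $p$-type over $D$.

\begin{lemma}\label{lem:finitary}
For every $q$ there is $p\ge1$ such that the following hold for sequences of tuples of length at most $q$ in members of $\C$.
\begin{enumerate}
\item If $(\bar a_i)$ is $p$-indiscernible over each element of $B$, then $\bar a_0$ and $\bar a_1$ have the same $q$-type over $B$.
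\item If each of $(\bar a_i)$ and $(\bar b_i)$ is $p$-indiscernible over the entries of the other, and $c$ is an element, then $\bar a_{-1},\bar a_0,\bar a_1$ have the same $q$-type over $c$, or $\bar b_{-1},\bar b_0,\bar b_1$ do.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise one of the items fails for arbitrarily large $p$. Up to equivalence, there are finitely many choices for the lengths of the tuples and the formulas witnessing the failure. So one choice occurs for arbitrarily large $p$. By compactness, some model of the theory of $\C$ contains $\mathbb Z$-indexed sequences violating the corresponding item of Fact~\ref{fact:BL}.
\end{proof}

In the next two lemmas $q'$ does not depend on $s$. This is what will allow us to iterate.

\begin{lemma}\label{lem:tuples}
For every $q$ there are $q'$ and $f$ such that $\tau_{q'}(B/A)\le s$ implies $\kappa_q(A,B)\le f(s)$.
\end{lemma}

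\begin{proof}
Take $p$ from Lemma~\ref{lem:finitary} and put $q':=(2p+1)q$. Choose at most $s$ elements of $B$ representing its $q'$-types over $A$. Suppose that sufficiently many tuples from $A$, of a common length at most $q$, have pairwise distinct $q$-types over $B$. By Ramsey's theorem, $2p+1$ of them form a sequence that is $p$-indiscernible over each representative.

This sequence has at most $q'$ entries. So whether it is $p$-indiscernible over $b$ depends only on the $q'$-type of $b$ over $A$. It is therefore $p$-indiscernible over every element of $B$, which contradicts Lemma~\ref{lem:finitary}(1).

Thus the tuples from $A$ of length at most $q$ have boundedly many $q$-types over $B$. Choose one tuple of each type. The $q$-type over $A$ of a tuple from $B$ of length at most $q$ is determined by its $q$-type over the entries of the chosen tuples, which bounds the other count.
\end{proof}

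The following interpolation lemma is a finite counterpart of Shelah's dichotomy for finite satisfiability \cite{Shelah,BL}, by which a new element can always be added to one side of an independent pair. See \cite{BS,Chernikov} for the versions for forking.

\begin{lemma}\label{lem:interpolate}
For every $q$ there are $q'\ge q$ and $f$ such that, if $A$ and $B$ are disjoint and $\kappa_{q'}(A,B)\le s$, then some $U$ with $A\subseteq U\subseteq M\setminus B$ satisfies
\[ \kappa_q(A,M\setminus U)\le f(s)\qquad\text{and}\qquad\kappa_q(U,B)\le f(s). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tuples}, after increasing $q$ it suffices to bound $\tau_q((M\setminus U)/A)$ and $\tau_q(U/B)$. Take $p$ from Lemma~\ref{lem:finitary} for this $q$, and put $q':=(2p+1)q$.

Let $Z\subseteq M$ be a maximal set whose elements have pairwise distinct $q$-types over $A$ and also pairwise distinct $q$-types over $B$. Let $U$ consist of $A$ and of all elements outside $B$ that share their $q$-type over $B$ with an element of $Z$. By maximality, every element outside $U\cup B$ shares its $q$-type over $A$ with an element of $Z$. Both counts are thus at most $s+|Z|$, and it remains to bound $|Z|$.

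Suppose that $Z$ is very large, and use it as a pool. While the pool has at least two elements, some formula $\varphi(\bar a,z)$ of quantifier rank at most $q$, with $\bar a\in A^q$, holds on a non-empty part of it of at most half its size. Select an element of this part, record the formula with it, and discard the part. We select at least $\lfloor\log_2|Z|\rfloor$ elements in this way. Each satisfies its own formula, and among any two of them, one fails the formula of the other.

Repeat the procedure over $B$, with the selected elements as the pool. By the pigeonhole principle we obtain formulas $\varphi,\psi$ and a long sequence of triples $(\bar a_i,\bar b_i,c_i)\in A^q\times B^q\times Z$ such that, for all $i\ne j$,
\begin{equation}\label{eq:private}
\begin{aligned}
&\varphi(\bar a_i,c_i)\ \wedge\ \neg\big(\varphi(\bar a_i,c_j)\wedge\varphi(\bar a_j,c_i)\big),\\
&\psi(\bar b_i,c_i)\ \wedge\ \neg\big(\psi(\bar b_i,c_j)\wedge\psi(\bar b_j,c_i)\big).
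\end{aligned}
\end{equation}
By Ramsey's theorem there is a subsequence, re-indexed by $-p,\dots,p$, such that:
\begin{itemize}
\item the truth values of $\varphi(\bar a_i,c_j)$ and $\psi(\bar b_i,c_j)$ depend only on the relative order of $i$ and $j$;
\item $(\bar a_i)$ is $p$-indiscernible over $B$, and $(\bar b_i)$ is $p$-indiscernible over $A$.
\end{itemize}
The second item needs only boundedly many colours, since the subsequences concerned have at most $q'$ entries and $\kappa_{q'}(A,B)\le s$.

By \eqref{eq:private} and the first item, $\varphi(\bar a_0,c_0)$ holds while one of $\varphi(\bar a_{-1},c_0)$ and $\varphi(\bar a_1,c_0)$ fails. The same is true of $\psi$ and the $\bar b_i$. This contradicts Lemma~\ref{lem:finitary}(2).
\end{proof}

\subparagraph*{From levels to a flip.}
The sets produced by Lemma~\ref{lem:interpolate} need not be quantifier-free definable, so they cannot be used in a flip directly. For graphs this difficulty is resolved by a lemma of Bonnet et al.\ \cite{lcw}, based on a duality for set systems of bounded VC-dimension. We use such a duality too. The additional issue in higher arity is that two tuples may cross the levels along different partitions of their positions.

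\begin{lemma}\label{lem:levels}
For all $L$ and $s$ there is $k$ with the following property. Let $\lambda:M\to\{0,\dots,L+1\}$ satisfy
\[ \kappa_\alpha\big(\{\lambda<j\},\{\lambda>j\}\big)\le s\qquad\text{for }1\le j\le L. \]
Then $M$ has a flip over at most $k$ parameters in which all adjacent elements $u,v$ satisfy $|\lambda(u)-\lambda(v)|\le\alpha(\alpha-1)$.
\end{lemma}

\begin{proof}
Call $\lambda(v)$ the \emph{level} of $v$, and declare a tuple wide if the levels of two of its entries differ by more than $\alpha(\alpha-1)$. By Lemma~\ref{lem:peel}, it suffices to resolve every set $S$ by a set of size bounded in terms of $|S|$, $L$ and $s$.

Let $\varphi(x_1,\dots,x_\ell)$ be an atomic formula over $S$, where $2\le\ell\le\alpha$. If $\varphi$ omits a variable, its value is determined by the boundary over $S$. So assume that it mentions them all, and hence has at most $\alpha-2$ parameters.

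A \emph{split} of an $\ell$-tuple $\bar c$ is a triple $(j,I,J)$, where $j$ is a level containing no parameter of $\varphi$, and $I,J$ partition the positions into non-empty sets with $\bar c_I$ below level $j$ and $\bar c_J$ above it. Every wide tuple has a split, as two consecutive levels occupied by it differ by more than $\alpha$.

For a tuple with split $(j,I,J)$, extend $\bar c_I$ by the parameters of $\varphi$ below level $j$, and let the \emph{colour} of $\bar c_I$ be the $\alpha$-type of this tuple over $\{\lambda>j\}$. Define the colour of $\bar c_J$ symmetrically. Each side has at most $s$ colours. Replacing one side at a time shows that
\begin{equation}\label{eq:colours}
\text{among tuples with a given split, the two colours determine the value of $\varphi$.}
\end{equation}

Fix two triples $(j,I,J)$ and $(j',I',J')$. Let $\Omega$ be the set of pairs $(\bar c,\bar d)$ such that $\bar c$ has the first as a split, $\bar d$ has the second, and $\varphi(\bar c)\wedge\neg\varphi(\bar d)$ holds. Say that $\bar u\in M^\ell$ \emph{detects} $(\bar c,\bar d)$ if, for some proper subset $K$ of the positions, with complement $K^c$,
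\[ \varphi(\bar c_K,\bar u_{K^c})\not\leftrightarrow\varphi(\bar d_K,\bar u_{K^c}). \]
We claim that boundedly many tuples suffice to detect all of $\Omega$. This proves the lemma. Indeed, add their entries to $S$, for each of the boundedly many choices of $\varphi$ and of the two triples. Any two wide tuples with different atomic types over $S$ then have different boundaries over the enlarged set.

\emph{Duality.} Assume $\Omega\ne\emptyset$. Let $P$ be a Ramsey number depending only on $s$, specified below, and put $\eta:=1/(P(2\ell P)^\ell)$. By the minimax theorem, one of the following holds.
\begin{enumerate}
\item Under some probability distribution on $M^\ell$, every pair in $\Omega$ is detected with probability at least $\eta$.
\item Under some probability distribution on $\Omega$, every fixed tuple detects the random pair with probability less than $\eta$.
\end{enumerate}
The sets of tuples detecting the various pairs are defined by instances of one of boundedly many formulas, so they form a set system of bounded VC-dimension. In the first case the claim therefore follows from Fact~\ref{fact:net}.

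\emph{The second case is impossible.} Draw $P$ independent pairs $(\bar c^i,\bar d^i)$. For each $i$, at most $(2\ell P)^\ell$ tuples can be formed from entries of the other pairs, and they are independent of the $i$th pair. By the union bound we can fix an outcome in which
\begin{equation}\label{eq:undetected}
\text{no pair is detected by a tuple formed from entries of the other pairs.}
\end{equation}
Divide the positions into four blocks, some of which may be empty:
\[ K_1:=I\cap I',\qquad K_2:=J\cap I',\qquad K_3:=I\cap J',\qquad K_4:=J\cap J'. \]
Let $\bar c[i_1i_2i_3i_4]$ be the tuple that agrees with $\bar c^{i_b}$ on $K_b$ for each $b$, and define $\bar d[i_1i_2i_3i_4]$ likewise. These tuples have the splits $(j,I,J)$ and $(j',I',J')$, respectively. The two sides of the first are specified by the index pairs $(i_1,i_3)$ and $(i_2,i_4)$. The two sides of the second are specified by $(i_1,i_2)$ and $(i_3,i_4)$.

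For $P$ large enough, Ramsey's theorem gives four indices, renamed $1<2<3<4$, on which the following holds. For each of these four sides, the colour at an index pair $(i,i')$ with $i\le i'$ depends only on whether $i=i'$ or $i<i'$. Writing $\sim$ for equality of the value of $\varphi$, we get from \eqref{eq:colours} that
\[ \bar c[1111]\sim\bar c[1212],\quad \bar d[1212]\sim\bar d[1234],\quad \bar c[1234]\sim\bar c[1122],\quad \bar d[1122]\sim\bar d[1111]. \]
In each of the patterns $1212$, $1234$ and $1122$, every index occupies a proper subset of the positions. By \eqref{eq:undetected}, we may replace $\bar c^i$ by $\bar d^i$ on that subset, one index at a time, without changing the value of $\varphi$. Hence
\[ \bar c[1212]\sim\bar d[1212],\qquad\bar d[1234]\sim\bar c[1234],\qquad\bar c[1122]\sim\bar d[1122]. \]
Together the seven equivalences give $\bar c^1\sim\bar d^1$, contradicting $(\bar c^1,\bar d^1)\in\Omega$.
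\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Put $L:=r\alpha(\alpha-1)$ and $q_L:=\alpha$. For $j=L,\dots,1$, let $q_{j-1}$ be the number that Lemma~\ref{lem:interpolate} gives for $q_j$. Let $q$ be the number that Lemma~\ref{lem:tuples} gives for $q_0$.

Suppose that $\tau_q(B/A)\le s$, and put $U_0:=A$. Then $\kappa_{q_0}(U_0,B)$ is bounded. For $j=1,\dots,L$, Lemma~\ref{lem:interpolate} applied to $U_{j-1}$ and $B$ gives a set $U_j\supseteq U_{j-1}$, disjoint from $B$, for which
\[ \kappa_{q_j}(U_{j-1},M\setminus U_j)\qquad\text{and}\qquad\kappa_{q_j}(U_j,B) \]
are bounded. Let $\lambda(v)$ be the least $j$ with $v\in U_j$, or $L+1$ if there is none. Then $\{\lambda<j\}=U_{j-1}$ and $\{\lambda>j\}=M\setminus U_j$, so Lemma~\ref{lem:levels} applies. In the resulting flip, the levels at the ends of a path of length at most $r$ differ by at most $L$. As $A$ has level $0$ and $B$ has level $L+1$, no such path joins them.
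\end{proof}

\section{Almost linear flip-nets}\label{sec:nets}

\subparagraph*{Counting types.}
We shall use one flip for each type over a sample, so we need to count types. As in \cite{covers,nc}, we sample in order to define a sparse graph that retains many of them. Uniform definability of types lets us do this for formulas with several parameters.

\begin{lemma}\label{lem:count}
Let $\C$ be monadically dependent, $q\ge1$ and $\gamma>0$. For all $M\in\C$ and non-empty $A\subseteq M$, we have $\tau_q(M/A)=\Ocal_{\C,q,\gamma}(|A|^{1+\gamma})$.
\end{lemma}

\begin{proof}
We may assume $|A|\ge2$. Let $B\subseteq M\setminus A$ contain one element of each $q$-type over $A$ realised outside $A$. It suffices to bound $|B|$.

Up to equivalence, there are finitely many formulas $\varphi(y,x_1,\dots,x_q)$ of quantifier rank at most $q$. Apply Fact~\ref{fact:udtfs} to each and concatenate the parameter tuples. This gives formulas $\psi_\varphi(\bar x,\bar z)$ with a common tuple $\bar z$ of bounded length $d$. For $b\in B$ put
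\[ H_b:=\Big\{\bar c\in A^d:\ \bigwedge_\varphi\forall\bar x\in A^q\ \big(\varphi(b,\bar x)\leftrightarrow\psi_\varphi(\bar x,\bar c)\big)\Big\}. \]
These sets are non-empty and pairwise disjoint.

We isolate single tuples, in the manner of \cite{VV}. Put $\Lambda:=\lceil\log_2|A|\rceil+1$. Form a random subset of $A$ by choosing $j\in\{1,\dots,\Lambda\}$ uniformly, and then keeping each element independently with probability $2^{-j}$. For a non-empty $Z\subseteq A$, some $j$ satisfies $\frac14\le|Z|2^{-j}\le\frac12$. Given this $j$, exactly one element of $Z$ is kept with probability
\[ |Z|2^{-j}(1-2^{-j})^{|Z|-1}\ge\tfrac18. \]
Let $A_1,\dots,A_d$ be independent random subsets of this kind. Apply the estimate to the set of first coordinates of $H_b$, then to the second coordinates of the tuples that begin with the surviving element, and so on. With probability at least $(8\Lambda)^{-d}$, exactly one tuple of $H_b$ lies in $A_1\times\dots\times A_d$. Fix an outcome in which this happens for all $b$ in a set $B'\subseteq B$ with $|B'|\ge(8\Lambda)^{-d}|B|$.

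Join each $b\in B'$ to the entries of its surviving tuple. This bipartite graph is defined in $M$ by a fixed formula, using unary predicates for $A,A_1,\dots,A_d$ and $B'$. So the graphs arising in this way form a monadically dependent class. At most $d^d$ elements of $B'$ have the same neighbourhood, since their tuples are distinct. By Fact~\ref{fact:nc},
\[ |B|\le(8\Lambda)^d\,d^d\cdot\Ocal(|A|^{1+\gamma/2})=\Ocal(|A|^{1+\gamma}).\qedhere \]
\end{proof}

\subparagraph*{Dependent classes.}
We prove slightly more than Theorem~\ref{thm:dependent} requires: the flip that splits a heavy set can be chosen from any one element of the set.

\begin{lemma}\label{lem:dependent}
Let $\C$ be monadically dependent. For every $r$ there is $k$ such that the following holds for all $\gamma>0$ and $\eps\in(0,1]$. Every weighted $M\in\C$ has a list of $\Ocal_{\C,r,\gamma}(\eps^{-1-\gamma})$ flips, each over at most $k$ parameters, such that every $\eps$-light element has an $\eps$-light $r$-ball in one of them. Their parameter sets form an $(r,\eps,\eps,2)$-flip-net.
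\end{lemma}

\begin{proof}
Take $q$ and $f$ from Theorem~\ref{thm:separation}, and put $k:=\max(1,f(1))$. The $r$-balls of all normal flips of $M$ over at most $k$ parameters form a set system of bounded VC-dimension. By Fact~\ref{fact:net}, some non-empty set $A$ of size $\Ocal(\eps^{-1}\log(2/\eps))$ meets all the $\eps$-heavy ones.

Partition $M\setminus A$ by $q$-types over $A$. Each part $Y$ has $\tau_q(Y/A)=1$. By Theorem~\ref{thm:separation} and Lemma~\ref{lem:normal}, there is a normal flip $N_Y$ over at most $k$ parameters with $\dist_{N_Y}(A,Y)>r$. For $v\in Y$, the ball $B^r_{N_Y}(v)$ misses $A$ and is therefore $\eps$-light. For each $a\in A$, also list a normal $\{a\}$-flip, in which the ball around $a$ is $\{a\}$. By Lemma~\ref{lem:count}, the list has length $\Ocal(|A|^{1+\gamma/2})=\Ocal(\eps^{-1-\gamma})$.

Finally, let $X$ be an $\eps$-heavy set of $\eps$-light elements, and pick $v\in X$. In a listed flip where the $r$-ball around $v$ is $\eps$-light, some element of $X$ lies outside that ball.
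\end{proof}

\subparagraph*{Stable classes.}
In the recursion of \cite{pack}, the arenas at one depth may overlap heavily, so their number is multiplied by at least $1/\eps$ in the bound for each round. We attach to every arena a non-empty part of one fixed sample, and make sure that each sample point is used few times.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Suppose first that the nets exist. Take $\eps=1$ and the uniform weighting on a set of more than $m^k$ elements. This gives item (3) of Fact~\ref{fact:rank}, so $\C$ is monadically stable.

Conversely, let $\C$ be monadically stable. Put $\rho:=3(\alpha-1)r$, let $h$ bound $\rk_{10\rho}(M/\emptyset)$ on $\C$, and put $\delta:=\eps/m^h$. Fix a weighted $M\in\C$. Call an intersection of at most $h$ balls of the form $B^\rho_S(x)$, each with its own $S$ of size at most $h$, a \emph{region}. Regions form a set system of bounded VC-dimension. So some non-empty $A$ of size $\Ocal(\delta^{-1}\log(2/\delta))$ meets every $\delta$-heavy region.

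\emph{The family.} We build a rooted tree whose nodes are triples $(S,U,Z)$. A node at depth $j$ will satisfy
\[ |S|\le j,\qquad\rk_{10\rho}(U/S)\le h-j,\qquad\emptyset\ne Z\subseteq A\cap U. \]
The root is $(\emptyset,M,A)$, and a node is a leaf if $U\subseteq S$. At any other node $j<h$. There, take $s$ attaining the minimum in the definition of the rank, and put $S':=S\cup\{s\}$.

Consider the graph on $Z$ that joins distinct elements at distance at most $2\rho$ in $\dist_{S'}$. The graphs that arise in this way are defined by boundedly many formulas, so they form a monadically stable class. Apply Fact~\ref{fact:cover}. For every non-empty cluster $Z'$, choose a \emph{centre} $z\in Z'$ and create the child
\[ \big(S',\ U\cap B^{10\rho}_{S'}(z),\ Z'\big). \]
It has the required properties, because $z\in U$ and $Z'\subseteq B^{8\rho}_{S'}(z)$. Let $\Fcal$ be the family of the sets $S'$ chosen at the internal nodes.

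\emph{Its size.} Fix $\beta>0$. By the overlap bound in Fact~\ref{fact:cover}, the sum of $|Z|$ over the nodes at one depth grows by a factor $\Ocal_\beta(|A|^\beta)$ from each depth to the next. Since every $Z$ is non-empty, the tree has $\Ocal_\beta(|A|^{1+h\beta})$ nodes. Taking $\beta:=\gamma/(2h)$ gives $|\Fcal|=\Ocal_{\C,r,\gamma}(\delta^{-1-\gamma})$.

\emph{Scattering in the flip-metric.} Let $X$ be an $\eps$-heavy set of $\delta$-light elements. Suppose that for no $S'\in\Fcal$ does $X$ contain $m$ elements at pairwise distance greater than $\rho$ in $\dist_{S'}$. Then, for each $S'\in\Fcal$, fewer than $m$ balls $B^\rho_{S'}(x)$ cover $X$.

We descend the tree. At the current node $(S,U,Z)$, of depth $j$, we maintain a region $D$ that is an intersection of $j$ balls and satisfies
\[ D\subseteq U,\qquad D\cap A\subseteq Z,\qquad\w(X\cap D)\ge\eps/m^j. \]
At the root take $D:=M$. At an internal node, one of the covering balls gives a region $D':=D\cap B^\rho_{S'}(x)$ with $\w(X\cap D')\ge\eps/m^{j+1}\ge\delta$. Hence $D'$ contains some $a\in A$, and $a\in Z$. We have $D'\subseteq B^{2\rho}_{S'}(a)$. So $D'\cap A$ lies in the closed neighbourhood of $a$ in the graph on $Z$, and thus in a cluster $Z'$. The centre $z$ of this cluster satisfies $\dist_{S'}(a,z)\le8\rho$, whence $D'\subseteq U\cap B^{10\rho}_{S'}(z)$. We move to the corresponding child with the region $D'$.

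The descent ends at a leaf $(S,U,Z)$, which is not the root. Its centre $z$ lies in $U\subseteq S$, so $U\subseteq B^{10\rho}_S(z)=\{z\}$. Then $X\cap D$ is a single element of weight at least $\delta$, a contradiction.

\emph{Passing to single flips.} For each $S'\in\Fcal$, Theorem~\ref{thm:conversion} gives a set $T$ of size bounded in terms of $h$, and a $T$-flip $N$ such that $\dist_{S'}(u,v)>\rho$ implies $\dist_N(u,v)>r$. These sets $T$ form an $(r,\eps,\delta,m)$-flip-net. The theorem follows with $k$ the larger of $h$ and the bound on $|T|$.
\end{proof}

\section{Flip-separability and flip-breakability}\label{sec:equiv}

With Lemma~\ref{lem:dependent} and Theorem~\ref{thm:conversion} available, the remaining implications of Theorem~\ref{thm:equiv} follow the arguments for graphs in \cite{pack}, \cite{sep} and \cite{break}, respectively. The last one uses a standard consequence of Gaifman's locality theorem.

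\begin{fact}[\cite{Gaifman}; see also \cite{sep}]\label{fact:gaifman}
For every $q$ there is $\rho$ with the following property. For every relational structure $N$ and formula $\varphi(x,y)$ of quantifier rank at most $q$, the elements of $N$ can be coloured so that, whenever $\dist_N(u,v)>\rho$, the value of $\varphi(u,v)$ depends only on the colours of $u$ and $v$. The number of colours depends only on $q$ and the signature.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
A monadically dependent class is $2$-flip-packable by Lemma~\ref{lem:dependent}.

\emph{From $2$-flip-packability to flip-separability.} Put $\rho:=3(\alpha-1)r$, and take a $(2\rho,\eps,\delta,2)$-flip-net of bounded order. Let $S$ be the union of its members together with the at most $1/\delta$ elements that are $\delta$-heavy. If $v\in S$, then $B^\rho_S(v)=\{v\}$. If $v\notin S$, then $B^\rho_S(v)$ avoids $S$ and so consists of $\delta$-light elements. It has diameter at most $2\rho$ in every flip over a member of the net, so it is $\eps$-light. Theorem~\ref{thm:conversion} now gives a flip $N$ over boundedly many parameters with $B^r_N(v)\subseteq B^\rho_S(v)$ for all $v$.

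\emph{From flip-separability to flip-breakability.} Let $|W|>2m^2$, and use the uniform weighting on $W$. In some flip over a number of parameters depending only on $r$, every $2r$-ball contains less than half of $W$. If some $r$-ball contains $m$ elements of $W$, take these, and take $m$ elements of $W$ outside the concentric $2r$-ball. Otherwise, a greedy choice gives $2m$ elements of $W$ at pairwise distance greater than $r$, and we divide them in half.

\emph{From flip-breakability to monadic dependence.} Suppose that $\C$ is flip-breakable and that some $\varphi(x,y)$ shatters arbitrarily large sets $W$ in unary expansions of its members. Take $\rho$ from Fact~\ref{fact:gaifman} for the quantifier rank of $\varphi$. Break $W$ at radius $2\rho$, obtaining subsets $W_1,W_2$ and a flip $N$, which we may take to be normal.

Add the unary predicates of the expansion to $N$. Then $\varphi$ can be rewritten in $N$ without parameters and with the same quantifier rank, and the signature has bounded size. So Fact~\ref{fact:gaifman} uses a number of colours independent of $|W|$. For large $W$, each $W_i$ contains distinct elements $b_i,b_i'$ of the same colour. As $W$ is shattered, some $v$ satisfies $\varphi(b_i,v)\wedge\neg\varphi(b_i',v)$ for both $i=1$ and $i=2$. But $v$ is at distance greater than $\rho$ from $W_1$ or from $W_2$, a contradiction.
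\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dependent}]
Lemma~\ref{lem:dependent} gives the nets. Conversely, a class with such nets is $2$-flip-packable, and hence monadically dependent by Theorem~\ref{thm:equiv}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

By Section~\ref{sec:prelims}, it suffices here to consider graph flips. Let $\Fcal$ be a family of order $(k,t)$ in a graph $G$, and put $k':=2^k+k$. For every $F\in\Fcal$, \emph{mark} one vertex of each $F$-class. At most $k't$ vertices are marked, and they include all vertices of the members of $\Fcal$. Call a vertex \emph{free} if it is neither marked nor adjacent to a marked vertex. Every free vertex belongs to the class $O_F$ of vertices that are neither in $F$ nor adjacent to $F$.

\begin{lemma}\label{lem:free}
Let $G'$ be a graph flip over $F\in\Fcal$. Either the free vertices have a common neighbour in $G'$, or every edge of $G$ with an end in $O_F$ is an edge of $G'$.
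\end{lemma}

\begin{proof}
If the adjacency between $O_F$ and some class, possibly $O_F$ itself, is complemented, then the marked vertex of that class becomes adjacent to all free vertices. Otherwise no pair with an end in $O_F$ changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(1) For each $i\ge5$, choose $d_i\ge i$ with $g(d_i^{\,i})\le d_i/i$. This is possible as $g$ is subpolynomial. By \cite{ES}, there is a $d_i$-regular graph $H_i$ of girth at least $i$ with $n_i\le d_i^{\,i}$ vertices. The girth also forces $n_i\ge d_i^2$. Obtain $G_{i,\ell}$ from $H_i$ by subdividing every edge once and attaching $\ell$ leaves to every original vertex.

The class of all $G_{i,\ell}$ is nowhere dense. Indeed, a subdivision of a clique of order at least $3$, with paths of bounded length, contains a cycle of bounded length. It can therefore occur only for boundedly many $i$, and it uses no leaf, so its order is bounded.

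Given $k$, take any $i>12k'$, write $d:=d_i$ and $n:=n_i$, and put $\eps:=d/(2n)\le1/(2i)$. Given $\delta$, take $\ell>1/\delta$ and weight the leaves of $G_{i,\ell}$ uniformly. Let $\Fcal$ have order $(k,t)$, and let $Z$ be the set of original vertices that are not free. Then $|Z|\le2k't$, and at most $2|Z|$ vertices of $H_i$ have more than $d/2$ of their $H_i$-neighbours in $Z$.

Suppose that $6k't<n$. Then some free original vertex $v$ has at least $d/2$ free $H_i$-neighbours. Let $X$ be the set of leaves attached to these neighbours. It is $\eps$-heavy and consists of $\delta$-light vertices. The paths of length $3$ from $v$ to $X$ use only free vertices. By Lemma~\ref{lem:free}, $X$ has diameter at most $6$ in every graph flip over a member of $\Fcal$. Thus a $(6,\eps,\delta,2)$-flip-net must have
\[ t\ \ge\ \frac n{6k'}\ =\ \frac d{12k'\eps}\ >\ \frac{d}{i\,\eps}\ \ge\ \frac{g(1/\eps)}\eps, \]
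where the last step uses $1/\eps\le d^i$.

(2) For large $m$, put $b:=\lfloor(m-2)/k\rfloor-2$. Let $T$ be the complete $b$-ary tree of height $h$. Attach $\ell>1/\delta$ new leaves to each of its $b^h$ bottom nodes, and weight the new leaves uniformly. Suppose that $\Fcal$ has order $(k,t)$ with $k't\le b^h/2$. Then at least half of the bottom nodes are unmarked and have no marked leaf. Their leaves form a $\frac12$-heavy set $X$ of free, $\delta$-light vertices.

Let $G'$ be a graph flip over $F\in\Fcal$. At most $k(b+2)$ nodes of $T$ lie outside $O_F$. By Lemma~\ref{lem:free}, either $X$ has diameter at most $2$ in $G'$, or the tree induced on $V(T)\cup X$ loses at most $k(b+2)$ edges. In the second case, $X$ is covered by at most $k(b+2)+1<m$ subtrees that survive in $G'$, each of diameter at most $2h+2$. In neither case does $X$ contain $m$ vertices at pairwise distance greater than $2h+2$. So a flip-net must have $t>b^h/(2k')=\Omega_{h,k}(m^h)$.
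\end{proof}

\end{document}
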